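\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}

\title{RESOLVING A STRONG ELECTROWEAK SECTOR\\ BELOW THE BEAM ENERGY SPREAD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract} It is shown analytically that the two neutral
resonances of the degenerate BESS model can be separated at CLIC far below the
beam energy spread. For $M=3$~TeV and 1000~fb$^{-1}$, with statistical errors,
the smallest measurable splitting falls from the known 13~GeV to 2.6~GeV with
unpolarized beams and to 1.3~GeV with polarized electrons. The pair can be told
from a single vector boson with leptonic branching ratios above 2\% down to
0.21~GeV.
\vspace*{0.2cm}

The discovery of a light Higgs boson leaves room for a strong electroweak sector
if its effects decouple at low energy. The degenerate BESS model
(D-BESS)~\cite{dbess} has this property, and its linear version contains a light
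scalar~\cite{linear}. Its signature is a pair of neutral vector resonances,
$L_3$ and $R_3$, whose production rates and mass splitting vanish together as
the new gauge coupling $g''$ grows. The more easily the pair escapes the LHC,
the harder it is to resolve. I will discuss here how small a splitting a linear
collider can detect.

Let $x=g/g''$ and $t=\tan\theta=g'/g$, and let $V=L,R$ label the two resonances.
Fermions couple to them through the mixing of $L_3$ with $W_3$ and of $R_3$ with
the hypercharge boson, with angles $\sqrt2\,x$ and $\sqrt2\,xt$. At leading order
in $x$ the masses and the fermionic widths are~\cite{dbess,redi}
\begin{gather}
M_L=M(1+x^2),\quad M_R=M(1+t^2x^2),\quad \Delta M=M_L-M_R,\nonumber\\
\Gamma_V=2\gamma_V(M_V-M),\quad \gamma_L=\frac{g^2}{4\pi},\quad
\gamma_R=\frac{5g^2t^2}{12\pi}.\label{model}
\end{gather}
I use $M=3$~TeV, $g=0.65$ and $t^2=0.30$, so that $\Delta M=2100\,x^2$~GeV,
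$\gamma_L=0.0336$ and $\gamma_R=0.0168$. Bosonic decays, a few percent of the
widths, are neglected. Near the resonances, and up to terms of order $x^2$,
$M_Z^2/M^2$ and $m_t^2/M^2$, the amplitude for $e^-_ie^+\to f_j\bar f$ with
chiralities $i,j=l,r$ is $g^2/s$ times
\begin{equation}
T_iT_j(1+D_L)+t^2Y_iY_j(1+D_R),\qquad
D_V=\frac{\Gamma_V/2\gamma_V}{\sqrt s-M_V+i\Gamma_V/2},\label{amp}
\end{equation}
where $T$ is the third isospin component and $Y=Q_{\rm em}-T$. Nearby states may
mix through their self energies~\cite{nearby}, but here the fermion loop vanishes
because $\sum TY=0$. The remaining $L_3$--$R_3$ entry of the squared mass matrix
is at most of order $10^{-3}x^2M^2$, while the diagonal entries differ by
$1.4\,x^2M^2$. It is therefore negligible however small $x$ is.

At the LHC the two peaks can be separated for $x$ above about 0.15~\cite{redi}.
Dilepton data already constrain the linear model at masses up to
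3.4~TeV~\cite{urbina}. Since the rates scale as $x^2$, small $x$ is the case of
interest at 3~TeV. For CLIC, with 1000~fb$^{-1}$ and the CLIC.02 beam parameters,
the pair was found to be resolvable for $x>0.08$, that is
$\Delta M>13$~GeV~\cite{source,bdd}. This is the best reach I know of, and it is
attributed in~\cite{bdd} to the beam energy spread. Splittings comparable to the
spread had been studied in~\cite{narrow}.

To go further I use two known ideas. The first comes from optics and astronomy:
overlapping sources can be located one at a time if some other property
distinguishes them~\cite{optics}. (Polarization has been proposed in a similar
role for overlapping Higgs bosons~\cite{fraas}.) The second is due to
Rizzo~\cite{rizzo}, who observed that degenerate Kaluza-Klein states violate the
factorization relations among asymmetries that hold for one $Z'$. What is new
here is the explicit separation of the D-BESS line shapes, a bound on the error
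of $\Delta M$ valid for any shape of the beamstrahlung tail, and a factorization
test that allows for interference with a dominant continuum. All numbers follow
from the formulae below, without any simulation.

Let $E$ be the nominal energy, $\sigma_E$ its spread, and $\rho(z)$ the density
of $z=(E-\sqrt s)/\sigma_E$. I include in $\rho$ the initial state radiation
(ISR), the beamstrahlung, the flux factor $E^2/s$ and the cut on $\sqrt s$, and
take it to be the same at all points of the scan. Write
$\langle\,\cdot\,\rangle$ for the integral with weight $\rho$, and set
\[
b=\langle1\rangle,\qquad W_V(E)=\langle|1+D_V|^2\rangle=b+F_V(E).
\]
Cross sections $n$ are given in units of $\sigma_0=g^4/(24\pi E^2)=102.4$~fb. For
a given electron chirality, $n$ is then the squared modulus of (\ref{amp}),
averaged and summed over final states. The sums over all quarks are
$\sum T^2=9/2$, $\sum Y^2=11/2$ and $\sum TY=0$. The $L_3$--$R_3$ interference
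thus cancels in the hadronic cross section, which for electron polarization $P$
is
\begin{equation}
n_h(P)=\frac{1-P}{2}\Big(\frac98W_L+\frac{11}{8}t^4W_R\Big)
+\frac{1+P}{2}\,\frac{11}{2}t^4W_R.\label{had}
\end{equation}
The CLIC baseline has $P=\pm0.8$~\cite{staging}. With $n_\pm=n_h(\pm0.8)$ one
finds
\begin{equation}
W_L=1.028\,n_--0.361\,n_+,\qquad W_R=2.273\,n_+-0.253\,n_-.\label{pol}
\end{equation}
Counting hadronic events gives the line shape of each resonance separately, for
any splitting and any spectrum.

These two line shapes determine $\Delta M$ even if $\rho$ is unknown. With
$\delta=\sqrt s-M_V$,
\begin{equation}
|1+D_V|^2-1=\frac{\Gamma_V}{2\gamma_V^2}\,
\frac{\Gamma_V/2+2\gamma_V\delta}{\delta^2+\Gamma_V^2/4},\label{kernel}
\end{equation}
and $F_V$ is the convolution of this function with $\rho$. For $\omega>0$ its
Fourier transform is therefore
\[
\hat F_V(\omega)=\sigma_EA_V\,\hat\rho(\omega\sigma_E)\,(1+2i\gamma_V)\,
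e^{i\omega M_V-\omega\Gamma_V/2},\qquad
A_V=\frac{\pi\Gamma_V}{2\gamma_V^2\sigma_E}.
\]
By (\ref{model}), $A_L\equiv A=4\pi^2x^2M/(g^2\sigma_E)$ and $A_R=3A/5$. Since
$\hat\rho$ is continuous and $\hat\rho(0)=b>0$, on an interval of $\omega$ one has
\begin{equation}
\frac{\hat F_L}{\hat F_R}=\frac53\,\frac{1+2i\gamma_L}{1+2i\gamma_R}\,
e^{i\omega\Delta M-\omega(\Gamma_L-\Gamma_R)/2}.\label{ratio}
\end{equation}
The spectrum has cancelled, and $\Delta M$ is the slope of the phase. The energy
spread sets no lower limit on the splitting. It only affects the number of events
needed.

To count these events, note that for $\Gamma_V\ll\sigma_E$ eq.~(\ref{kernel})
gives
\begin{equation}
F_V=A_V\big[\rho(z_V)+2\gamma_VH(z_V)\big],\qquad
H(z)=\frac1\pi\,{\rm P}\!\!\int\frac{\rho(z')\,dz'}{z-z'},\label{shape}
\end{equation}
with $z_V=(E-M_V)/\sigma_E$. I compute the error on $\Delta M$ at leading order in
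$\gamma_V$ and $\Gamma_V/\sigma_E$, where $F_V=A_V\rho_V$ with $\rho_V=\rho(z_V)$.
The higher terms belong in the fitted function, and I return to them below.

With unpolarized beams, muon pairs can replace the second polarization. From
(\ref{amp}),
\[
n_\mu=\frac1{32}W_L+\frac{25}{32}t^4W_R+\frac{t^2}{16}C,\qquad
C=\langle{\rm Re}\,(1+D_L)(1+D_R^*)\rangle .
\]
Partial fractions give
\[
D_LD_R^*=\frac{x^2M\,(t^2D_L-D_R^*)}{\Delta M-i(\Gamma_L+\Gamma_R)/2},
\]
where the coefficients of $D_L$ and $D_R^*$ have modulus below $1/(1-t^2)$. Since
$\langle D_V\rangle=\gamma_VA_V(H-i\rho)$, it follows that $C=b+O(\gamma_LA)$. At
leading order, with $n_0=n_h(0)$ and $n'_\mu=n_\mu-t^2b/16$,
\begin{equation}
W_L=2.353\,n_0-10.35\,n'_\mu,\qquad W_R=18.82\,n'_\mu-1.046\,n_0.\label{unpol}
\end{equation}

For the spectrum I take
\[
\rho(z)=\int_{y\ge0}\nu(dy)\,\varphi(z-y),
\]
where $\varphi$ is the unit Gaussian and the positive measure $\nu$ describes the
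radiative loss $\sigma_Ey$. The beam profile fitted in~\cite{poss} has an r.m.s.\
width of 0.35\%, which gives $\sigma_E=7.4$~GeV. Only three properties of $\nu$
are used.

(i) Every collision is subject to ISR. The probability of losing less than a
small fraction $k$ of $s$ is $(1+3\beta/4)k^\beta$, with $\beta=0.14$ at
3~TeV~\cite{isr}. In terms of $y$ this is $0.525\,y^\beta$.

(ii) In the Yokoya-Chen description~\cite{chen}, a fraction
$[(1-e^{-N_\gamma})/N_\gamma]^2$ of the collisions has no beamstrahlung. This is
0.339 for the CLIC.02 value $N_\gamma=1.2$~\cite{source}. Hence
$\nu(dy)\ge f\beta y^{\beta-1}dy$ for $y\le4$. I take $f=0.175$, slightly below
$0.339\times0.525$, to cover the corrections to the soft photon formula in this
range.

(iii) $b\le1$. By (i), a cut $\sqrt s>0.93E$ ensures this.

The losses of the particles that do emit beamstrahlung are left arbitrary. The
ISR profile is proportional to
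\begin{gather*}
G(z)=\beta\int_0^\infty y^{\beta-1}\varphi(z-y)\,dy
=\varphi(z)\sum_{k\ge0}\mu_k\frac{z^k}{k!},\\
\mu_k=\beta\,2^{(\beta+k)/2-1}\,\Gamma\Big(\frac{\beta+k}2\Big),
\end{gather*}
where $\mu_0=1.0121$, $\mu_1=0.1623$ and $\mu_{k+2}=(\beta+k)\mu_k$. It has a
single maximum, $G(0.18)=0.4097$, and for $c=5/4$ the series gives
$G'(-c)=0.2136$. The region $y>4$ contributes less than $10^{-5}$ to either
number. Now $\rho'(-c)=\int\nu(dy)(c+y)\varphi(c+y)$ has a positive integrand, so
\begin{equation}
\rho'(-c)\ge c\,\rho(-c),\qquad \rho'(-c)\ge d=0.0373,\qquad
\max\rho\ge m=0.0716.\label{ineq}
\end{equation}
Moreover $\rho$ is increasing for $z<0$. Since $0.525\max G=0.215$, property (i)
gives $\rho<0.22$ for $z$ up to a few units, where the flux factor is close to
one.

Each resonance is measured at two energies: on its rising edge, $z_V=-c$, and at
the maximum of $\rho(z_V)$. Label these points 1 and 2. Both $A_V$ and $M_V$ are
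left free, so the splitting is not inferred from the rates through (\ref{model}).
The ratio $F_{V1}/F_{V2}$ depends only on $M_V$, and since $\rho'_2=0$,
\begin{equation}
\delta M_V=-\frac{\sigma_E}{A_V\rho_1'}
\Big(\delta F_{V1}-\frac{\rho_1}{\rho_2}\,\delta F_{V2}\Big).\label{lin}
\end{equation}
I assume an efficiency $\epsilon=0.9$, independent of angle and flavour, and take
the fermion pair continuum as the background. For ${\cal L}=1000$~fb$^{-1}$ this
gives $N=\epsilon\sigma_0{\cal L}=9.2\times10^4$. The variances are largest for
$b=1$, where
\begin{align*}
n_+&=0.570+A\,(0.1125\rho_L+0.2747\rho_R),\\
n_-&=1.173+A\,(1.0125\rho_L+0.0965\rho_R),\\
n_0&=0.872+A\,(0.5625\rho_L+0.1856\rho_R),\\
n_\mu&=0.1203+A\,(0.03125\rho_L+0.04219\rho_R).
\end{align*}
The samples contain thousands of events or more, so I treat the errors as
Gaussian. A run with a fraction $\lambda_k$ of the luminosity measures $n$ with
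variance $n/(N\lambda_k)$. By the Cauchy-Schwarz inequality, a sum
$\sum s_k^2/\lambda_k$ has the minimum $(\sum|s_k|)^2$, reached for
$\lambda_k\propto|s_k|$. With this sharing of the luminosity, eq.~(\ref{lin})
gives the standard deviation
\begin{equation}
\delta(\Delta M)=\frac{\sigma_E}{\sqrt N}\sum_{V=L,R}\frac1{A_V}
\Big(\frac{S_{V1}}{\rho_1'}+\frac{\rho_1}{\rho_1'}\,\frac{S_{V2}}{\rho_2}\Big).
\label{err}
\end{equation}
Here $S_{V1}$ and $S_{V2}$ are the values of a function $S_V(\rho_L,\rho_R)$ at
the two energies. For the eight polarized runs, by (\ref{pol}),
\[
S_L=1.028\sqrt{n_-}+0.361\sqrt{n_+},\qquad S_R=2.273\sqrt{n_+}+0.253\sqrt{n_-}.
\]
In the four unpolarized runs both channels are recorded together, and by
(\ref{unpol})
\[
S_L^2=5.536\,n_0+107.2\,n_\mu,\qquad S_R^2=1.094\,n_0+354.3\,n_\mu .
\]

For every spectrum with properties (i)--(iii) the error obeys
\begin{multline}
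\delta(\Delta M)\le\frac{\sigma_E}{A\sqrt N}
\Big\{\frac{S_L(d/c,\,0.22)}{d}+\frac{S_L(m,m)}{cm}\\
+\frac53\,\frac{S_R(d/c,\,d/c)}{d}+\frac53\,\frac{S_R(m,m)}{cm}\Big\}.
\label{bound}
\end{multline}
To prove this, observe that $S_V$ increases with both arguments. At either peak
both arguments are at most $\rho_2$. On the $R_3$ edge one has
$\rho_L\le\rho_R=\rho_1\le\rho'_1/c$, because $z_L<z_R<0$. On the $L_3$ edge one
has $\rho_L\le\rho_1'/c$ and $\rho_R<0.22$. Insert these bounds and
$\rho_1/\rho_1'\le1/c$ in (\ref{err}). Each term becomes a sum of expressions
$\sqrt{k_0+k_1u}/u$ with $k_0,k_1\ge0$, where $u=\rho_1'$ or $u=\rho_2$. These
decrease with $u$, so (\ref{ineq}) gives (\ref{bound}).

The bound is evaluated in table~\ref{tab}, with $A=3.788\times10^4x^2$. For
polarized electrons and $x=0.025$, the four terms in braces are 56.6, 24.5, 109.1
and 55.1. For unpolarized beams and $x=0.035$ they are 244.7, 84.8, 401.5 and
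214.6. In both cases $\Delta M$ exceeds five times its error. The ratio of
$\Delta M$ to the bound grows at least as fast as $x^3$, so the same holds for
larger $x$. For the same reason, a 50\% larger error would raise the thresholds in
$x$ by less than 15\%. At $x=0.1$, where the peaks are visibly distinct, the two
entries lie on either side of the 0.06~GeV found by simulation
in~\cite{source,bdd}.

\begin{table}[ht]
\centering
\caption{Upper bound (\ref{bound}) on the statistical error of the splitting, for
$M=3$~TeV and 1000~fb$^{-1}$.}
\label{tab}
\begin{tabular}{c c c c c c}
 & & \multicolumn{2}{c}{$P=\pm0.8$} & \multicolumn{2}{c}{unpolarized}\\
$g/g''$ & $\Delta M$ & $\delta(\Delta M)$ & $\Delta M/\delta(\Delta M)$ &
$\delta(\Delta M)$ & $\Delta M/\delta(\Delta M)$\\
 & (GeV) & (GeV) & & (GeV) & \\ \hline
0.025 & 1.31 & 0.253 & 5.2 & 0.81 & 1.6\\
0.035 & 2.57 & 0.155 & 17 & 0.50 & 5.2\\
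0.05 & 5.25 & 0.097 & 54 & 0.31 & 17\\ \hline
0.08 & 13.4 & 0.056 & 240 & 0.18 & 75\\
0.10 & 21.0 & 0.044 & 480 & 0.14 & 150
\end{tabular}
\end{table}

No hadronic scan can improve the threshold in $x$ by much more than a factor of
two. For any $\nu$ one has $|\rho'|\le b\max|\varphi'|=0.242\,b$. For $|P|\le0.8$
the coefficient of $W_R$ in (\ref{had}) is at most 0.458, and at leading order
$n_h\ge0.570\,b$. The Fisher information of the hadronic counts on $M_R$,
$N\sum_k\lambda_k(\partial n_k/\partial M_R)^2/n_k$, is then at most
$N(0.458\times0.242\,A_R/\sigma_E)^2/0.570$ for any choice of energies. By the
Cram\'er-Rao inequality an unbiased estimate has $\delta(\Delta M)\ge0.277$~GeV$/A$,
even if all other parameters are known. Five standard deviations therefore require
$x>0.011$.

The size of the terms dropped from (\ref{err}) can be seen on a Gaussian profile,
for which $H'=1/\pi-zH$ and $H(-c)=-0.243$. The width adds
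$-\Gamma_VH'/2\sigma_E$ to the bracket in (\ref{shape}). For $x\le0.035$, width and
interference change the slope on the edge and the height of the peak by at most
about 2\%. In the last two rows of the table the width raises the error by up to
10\%. The interference matters more for the central value, since it displaces the
apparent mass, as is known for the Higgs diphoton peak~\cite{martin}. By
(\ref{lin}), omitting it from the fit would fake a splitting
$2(\gamma_L-\gamma_R)\sigma_E|H(-c)|/\varphi'(-c)\simeq0.26$~GeV. It is enough to
know this correction to 10\%. An error in $\rho$ itself moves the two fitted
masses equally at leading order, because they are extracted from the same function
at the same points. The continuum is more demanding. By (\ref{lin}), a relative
error $\eta$ on the continuum of one polarization or channel shifts $\Delta M$ by
up to about $20\eta$~GeV at the two thresholds, so it has to be known to about
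0.5\%.

At still smaller $x$ one can test for the presence of two states without measuring
their splitting. Consider $\mu^+\mu^-$ production at the peak, with the luminosity
shared equally between $P=\pm0.8$. The SM amplitudes are $a_{ll}=(1+t^2)/4$,
$a_{rr}=t^2$ and $a_{lr}=a_{rl}=t^2/2$, with
$\|a\|=(\sum a_{ij}^2)^{1/2}=0.491$. A single vector boson with arbitrary real
couplings, not necessarily universal, adds to them $u_iv_jD$. Here $u$ and $v$ are
unit vectors, and $D$ has the form (\ref{amp}) with
$\gamma=g^2/(24\pi\sqrt{B_eB_\mu})$ in terms of the leptonic branching ratios. The
excess of each chiral rate over the SM is
\[
X_{ij}=J\,\big[(u_iv_j)^2+\xi\,a_{ij}u_iv_j\big],\qquad
J=\langle|D|^2\rangle,\qquad \xi=2\,{\rm Re}\langle D\rangle/J .
\]
As in (\ref{shape}), $\xi=2\gamma H/\rho$, where $\rho$ and $H$ are now understood
to be folded with the natural width. The hypothesis to be tested is any such boson
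with $\zeta\equiv|\xi|\,\|a\|\le0.14$. This includes all those with
$\sqrt{B_eB_\mu}\ge2\%$ and $|H/\rho|\le1/2$. For a Gaussian profile the last
condition means a mass within 4~GeV of the running energy. Bosons with larger
$\zeta$ are not covered by this single energy test.

Since $X_{ij}\le J(|u_iv_j|+|\xi|a_{ij}/2)^2$, for $X_{ll},X_{rr}\ge0$ one has
\begin{align*}
\frac{\sqrt{X_{ll}X_{rr}}}{J}&\le|u_lu_rv_lv_r|
+\frac{|\xi|}2\big(a_{ll}|u_rv_r|+a_{rr}|u_lv_l|\big)+\frac{\xi^2}4a_{ll}a_{rr},\\
\frac{X_{lr}+X_{rl}}{2J}&\ge|u_lu_rv_lv_r|
-\frac{|\xi|}2\big(a_{lr}|u_lv_r|+a_{rl}|u_rv_l|\big).
\end{align*}
By the Cauchy-Schwarz inequality the difference of the left hand sides is at most
$\zeta/2+\zeta^2/8$, and $\sum X_{ij}\ge J(1-\zeta)$. The ratio
$(\zeta/2+\zeta^2/8)/(1-\zeta)$ is smaller than $\tau=0.085$. For $p>0$ and
$q=1/(4p)$ define
\begin{equation}
Q_p=p\,X_{ll}+q\,X_{rr}-\tfrac12(X_{lr}+X_{rl})-\tau\sum X_{ij}.\label{Q}
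\end{equation}
The infimum over $p$ of the first two terms is $\sqrt{X_{ll}X_{rr}}$, or $-\infty$
if one of the two excesses is negative. Every boson of the class therefore has
$Q_p<0$ for some $p$, whatever the spectrum.

The D-BESS pair gives instead, at leading order,
\[
(X_{ll},X_{rr},X_{lr},X_{rl})=A\rho\,(0.0659,\ 0.054,\ 0.0135,\ 0.0135),
\]
so that $Q_p>0$ for all $p$. To find the significance, recall that $7/8$ of the
$ll$ and $rr$ events are forward, and $7/8$ of the others are backward. Put
$\alpha_0=-1/2-\tau$, $\alpha_-=(9p-q)/8-\tau$ and $\alpha_+=(9q-p)/8-\tau$. Then
$Q_p$ is the sum of the excess rates in the runs $P=\pm0.8$, with weight
$(7\alpha_\pm-\alpha_0)/6$ for forward events and $(7\alpha_0-\alpha_\pm)/6$ for
backward events. Its variance is $2/N$ times the sum of the total rates multiplied
by the squared weights. The significance increases with $A\rho$ and decreases with
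$b$, so for $x\ge0.01$ the worst case is $b=1$ and $A\rho=3.788\,m=0.2712$. The
forward and backward rates are then $(0.1097,\,0.0381)$ for $P=-0.8$ and
$(0.0965,\,0.0362)$ for $P=+0.8$. With $w=1.22\,p+q>1.1$ this gives
\begin{align*}
10^3\,Q_p&=17.87p+14.65q-7.05\ \ge\ 14.6\,w-7.05,\\
10^6\,{\rm Var}\,Q_p&=4.18p^2+3.69q^2+0.176p+0.166q+0.29\\
&\le3.70\,w^2+0.17\,w-1.96 .
\end{align*}
Hence $10^6(Q_p^2-29\,{\rm Var}\,Q_p)\ge105.8\,w^2-210.8\,w+106.5$, and this
polynomial has no real root. The expected $Q_p$ thus exceeds $\sqrt{29}>5.3$
standard deviations for all $p$. The interference of the pair with the continuum
adds $2a_{ij}(T_iT_j\gamma_LA_L+t^2Y_iY_j\gamma_RA_R)H$ to $X_{ij}$. For
$|H/\rho|\le1/2$ this changes $10^3Q_p$ by at most $0.81p+0.25q-0.16$, which is
less than 5\% of its value. The expected data are therefore more than five
standard deviations away from every single boson of the class.

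These are statistical sensitivities, obtained from Born amplitudes folded with ISR
and the beam spectrum. As in~\cite{source}, the signal is assumed to have been
found already, and the luminosity spent in locating it is not counted. I have not
computed electroweak corrections or detector effects, which modify the
coefficients in (\ref{had}) and the weights in $Q_p$. The true CLIC energy spread
is also not Gaussian~\cite{poss}. Eqs.~(\ref{ratio}) and (\ref{err}) do not depend
on that assumption, but the numbers $d$ and $m$ do.

Under these conditions, 1000~fb$^{-1}$ at $M=3$~TeV suffice to measure the
$L_3$--$R_3$ splitting at five standard deviations for $g/g''\ge0.035$
($\Delta M=2.6$~GeV) with unpolarized beams. With 80\% electron polarization the
reach is $g/g''\ge0.025$ ($\Delta M=1.3$~GeV), a splitting ten times smaller than
in~\cite{source,bdd} and less than one fifth of the energy spread. The test
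(\ref{Q}) distinguishes the pair from a single vector boson of the stated class
down to $g/g''=0.01$, where $\Delta M=0.21$~GeV.

\begin{thebibliography}{99}
\bibitem{dbess} R. Casalbuoni, A. Deandrea, S. De Curtis, D. Dominici,
F. Feruglio, R. Gatto and M. Grazzini, Phys. Lett. {\bf B349} (1995) 533;
R. Casalbuoni et al., Phys. Rev. {\bf D53} (1996) 5201.
\bibitem{linear} R. Casalbuoni, S. De Curtis, D. Dominici and M. Grazzini,
Phys. Rev. {\bf D56} (1997) 5731.
\bibitem{redi} R. Casalbuoni, S. De Curtis and M. Redi, hep-ph/0007097.
\bibitem{nearby} G. Cacciapaglia, A. Deandrea and S. De Curtis, arXiv:0906.3417.
\bibitem{urbina} J. Urbina and A. R. Zerwekh, arXiv:1803.08116.
\bibitem{source} D. Dominici, {\it A strong electroweak sector at future
colliders}, hep-ph/0210438.
\bibitem{bdd} M. Battaglia, S. De Curtis and D. Dominici, hep-ph/0210351; see also
{\it Physics at the CLIC multi-TeV linear collider}, hep-ph/0412251.
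\bibitem{narrow} R. Casalbuoni, A. Deandrea, S. De Curtis, D. Dominici, R. Gatto
and J. F. Gunion, hep-ph/9904268.
\bibitem{optics} E. Betzig, Opt. Lett. {\bf 20} (1995) 237; J. Bailey,
Mon. Not. R. Astron. Soc. {\bf 301} (1998) 161.
\bibitem{fraas} H. Fraas, F. von der Pahlen and C. Sachse, hep-ph/0407057.
\bibitem{rizzo} T. G. Rizzo, hep-ph/9909232.
\bibitem{staging} A. Robson and P. Roloff, arXiv:1812.01644.
\bibitem{poss} S. Poss and A. Sailer, Eur. Phys. J. {\bf C74} (2014) 2833,
arXiv:1309.0372.
\bibitem{isr} E. A. Kuraev and V. S. Fadin, Sov. J. Nucl. Phys. {\bf 41} (1985)
466.
\bibitem{chen} K. Yokoya and P. Chen, Proc. 1989 Particle Accelerator Conference,
p.~1438; P. Chen, Phys. Rev. {\bf D46} (1992) 1186.
\bibitem{martin} S. P. Martin, arXiv:1208.1533.
\end{thebibliography}

\end{document}
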